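\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\den}{den}

\begin{document}

\title[Approximation to Cantor sets from outside]{On Mahler's problem of approximation to Cantor sets from outside}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mahler asked how well elements of the middle third Cantor set can be approximated by rational numbers that do not belong to it. We show that every order of approximation from $2$ to $\infty$ occurs. More precisely, in any missing digit Cantor set the extrinsic and the intrinsic exponent can be prescribed independently in $[1,\infty]$, and we bound the Hausdorff dimension of the level sets from below. Extrinsic Liouville numbers, whose existence was asked for by Schleischitz, are found in every rational self-similar set on the line of dimension in $(0,1)$ that satisfies the open set condition. For many digit sets a fraction $p/q$ can miss the Cantor set by less than $\exp(-\exp((\log q)^{1/3}))$. The method also yields rationals in the middle third set whose period exceeds $\exp((\log q)^{1/3})$, and it shows that deciding whether the digit $7$ occurs in the decimal expansion of a given fraction is NP-complete.
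\end{abstract}

\maketitle

{\footnotesize Math Subject Classification 2020: 11J82, 11J83, 11A63, 28A80, 68Q17}

\section{The second half of a question of Mahler}

\subsection{Introduction and notation}

Let $b\geq 3$ be an integer and let $W\subseteq\{0,1,\ldots,b-1\}$ satisfy $2\leq |W|\leq b-1$. The \emph{missing digit Cantor set}
\[
C_{b,W}=\Big\{\sum_{j\geq 1}u_jb^{-j}:\ u_j\in W\Big\}
\]
has Hausdorff dimension $\Delta=\log|W|/\log b$. For the middle third set $C_{3,\{0,2\}}$, Mahler~\cite{mahler} asked how closely its irrational elements can be approximated, firstly by rationals in the set and secondly by rationals not in the set. One speaks of intrinsic and extrinsic approximation.

Very good intrinsic approximations are easy to arrange, by repeating a digit many times. Very good extrinsic approximations are a different matter. They call for a fraction of small denominator whose expansion avoids the forbidden digits for a long time, and nevertheless contains one of them in the end. In this paper we construct such fractions. Our first result applies to the following class, which contains all sets $C_{b,W}$.

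\begin{definition}\label{rat}
Let $f_j(y)=\tau_jy+t_j$ for $1\leq j\leq J$, where $\tau_j,t_j\in\mathbb{Q}$ and $0<|\tau_j|<1$. Assume the \emph{open set condition}: for some non-empty open set $O$, the images $f_j(O)$ are pairwise disjoint subsets of $O$. We call the non-empty compact set $C=\bigcup_jf_j(C)$ a \emph{rational Cantor set} if its Hausdorff dimension $\Delta$ lies in $(0,1)$.
\end{definition}

Fractions $p/q$ are in lowest terms, $\den(r)$ is the denominator of $r\in\mathbb{Q}$, and $d(C,x)$ is the distance from $x$ to $C$. Implied constants may depend on the Cantor set.

\begin{definition}
Let $\psi$ be a positive function, defined and non-increasing for large arguments, that tends to $0$. We write $E_C(\psi)$ for the set of $\xi\in C$ such that
\[
\Big|\xi-\frac pq\Big|<\psi(q)
\]
has infinitely many solutions $p/q\in\mathbb{Q}\setminus C$. For irrational $\xi\in C$, the \emph{extrinsic exponent} $\lambda_{ext}(\xi)$ is the supremum of all $\lambda$ such that $|\xi-p/q|\leq q^{-1-\lambda}$ for infinitely many $p/q\notin C$. The \emph{intrinsic exponent} $\lambda_{int}(\xi)$ is defined likewise with $p/q\in C$. If $\lambda_{ext}(\xi)=\infty$, then $\xi$ is an \emph{extrinsic Liouville number}.
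\end{definition}

The exponents are normalized as in~\cite{js}, so the irrationality exponent of $\xi$ equals $1+\max\{\lambda_{int}(\xi),\lambda_{ext}(\xi)\}$.

\subsection{Earlier results on Mahler's problem}\label{earlier}

Weiss~\cite{weiss} proved that almost every point of the middle third set has irrationality exponent $2$, and B\'enard, He and Zhang~\cite{bhz} obtained the full analogue of Khintchine's theorem. Levesley, Salp and Velani~\cite{lsv} and Bugeaud~\cite{bug} constructed points with prescribed irrationality exponent. In their examples the exponent is attained by rationals inside the set. Bugeaud and Durand~\cite{bd} conjectured that the points of the middle third set with irrationality exponent at least $1+\lambda$ form a set of dimension
\begin{equation}\label{eq:bd}
\max\Big\{\frac{2}{1+\lambda}+\Delta-1,\ \frac{\Delta}{1+\lambda}\Big\},\qquad \lambda\geq1.
\end{equation}
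For progress when $\lambda$ is near $1$, see \cite{cvy,hl,hl2}. For intrinsic approximation we refer to \cite{bfr,dav,fs,rstw}.

Two general results concern extrinsic approximation specifically. We quote them for missing digit sets.

\begin{theorem}[Fishman, Simmons \cite{fs2}]\label{dirichlet}
Every irrational $\xi\in C_{b,W}$ satisfies $\lambda_{ext}(\xi)\geq1$.
\end{theorem}

\begin{theorem}[Schleischitz \cite{js}]\label{lower}
For $C=C_{b,W}$ there is $\rho>0$ such that $d(C,p/q)>\exp(-\rho q^{\Delta})$ whenever $p/q\notin C$.
\end{theorem}

In~\cite{js} it is suggested that $\lambda_{ext}$ may be bounded on $C$, and Problem~1 of that paper asks whether extrinsic Liouville numbers exist. A counting heuristic speaks for boundedness. There are about $Q^2$ fractions in $[0,1]$ with denominator of size $Q$, and the $Q^{-1-\lambda}$-neighbourhood of $C$ has measure about $Q^{-(1+\lambda)(1-\Delta)}$. Apart from the rationals in $C$, one would therefore expect none in this neighbourhood once $1+\lambda>2/(1-\Delta)$. Indeed, almost every translate of the middle third set contains no number with irrationality exponent above $2/(1-\Delta)\approx 5.42$, see~\cite{bd}. The following example shows what the heuristic overlooks.

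\begin{example}\label{ex}
For $n\geq2$ let
\[
x=\frac{2}{3^n-1}+\frac{2}{3^{n+1}-1}.
\]
The summands have the ternary digit $2$ at the multiples of $n$ and of $n+1$ respectively, and $0$ elsewhere. These digits first meet at position $n(n+1)$, where they add up to $(11)_3$. So $x$ lies outside the middle third set, at distance at most $3^{2-n(n+1)}$ from it, whereas $\den(x)<3^{2n+1}$.
\end{example}

When periodic expansions are added, the logarithm of the denominator is governed by the \emph{sum} of the periods, while the time of the first coincidence is their \emph{least common multiple}. This contrast is familiar from Landau's function, from automata over a one-letter alphabet~\cite{sm} and from linear recurrences~\cite{bp}. To use it with more than two periods, we have to build sums in which every partial coincidence leaves the digits admissible and only the total coincidence does not.

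\section{Extrinsic approximation}\label{ext}

\subsection{Rationals very close to Cantor sets}\label{close}

A subset of $C$ is \emph{residual} if it contains a dense $G_\delta$ subset of $C$. Such a set is uncountable.

\begin{theorem}\label{liouville}
For every rational Cantor set $C$ there is $c>0$ such that $E_C(\psi)$ is residual for
\[
\psi(q)=\exp\big(-c(\log q)^2\big).
\]
In particular $C$ contains extrinsic Liouville numbers. For the middle third set, the power $2$ may be replaced by $7/2$.
\end{theorem}

Thus no estimate $d(C,p/q)\gg q^{-A}$ for $p/q\notin C$ holds in any rational Cantor set. For a large class of digit sets the distance can even be doubly exponentially small in a power of $\log q$. Put
\[
\Lambda(q)=(\log q)^{1/3}(\log\log q)^{2/3}.
\]

\begin{definition}
We say that $W$ \emph{admits carries} if it contains $0$, $b-1$ and some pair of consecutive integers.
\end{definition}

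For instance, this holds if $b\geq4$ and $W$ omits a single digit different from $0$ and $b-1$.

\begin{theorem}\label{double}
Let $C=C_{b,W}$, where $W$ admits carries. Then there is $c>0$ such that $E_C(\psi)$ is residual for
\[
\psi(q)=\exp\big(-\exp(c\Lambda(q))\big).
\]
In particular $0<d(C,p/q)<\psi(q)$ for infinitely many $p/q$.
\end{theorem}

If $W$ admits carries, then two of the pieces $f_j(C)$ touch. For $W=\{0,\ldots,b-2\}$ the pieces are disjoint. A different construction shows that such sets can still beat every power of $\log q$ in Theorem~\ref{liouville}.

\begin{theorem}\label{quasi}
Let $C=C_{b,W}$ with $W=\{0,\ldots,b-2\}$. Assume that $b\geq3N$, where $N$ is a product of two distinct primes that do not divide $b$. Then there is $c>0$ such that $E_C(\psi)$ is residual for
\[
\psi(q)=\exp\Big(-\exp\Big(c\,\frac{(\log\log q)^2}{\log\log\log q}\Big)\Big).
\]
\end{theorem}

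The assumption holds for $b=19$. It also holds for all large $b$, since $b$ has at most $\log_2b$ prime factors. The map $x\mapsto1-x$ transfers the result to $W=\{1,\ldots,b-1\}$. Hence in large bases Theorems~\ref{double} and~\ref{quasi} together cover every set with one missing digit.

These theorems limit any improvement of Theorem~\ref{lower}. They do not determine the true size of the least distance, and we leave two questions open.

\begin{problem}\label{p1}
Let $C$ be the middle third set. Is there $\kappa$ such that $d(C,p/q)>\exp(-(\log q)^\kappa)$ for all $p/q\notin C$ with $q$ large?
\end{problem}

\begin{problem}
Is the power $1/3$ of $\log q$ in Theorem~\ref{double} best possible?
\end{problem}

\subsection{Exponents}

Our next theorem answers the second half of Mahler's question on the level of exponents. It also shows that very good extrinsic approximation does not have to be accompanied by very good intrinsic approximation.

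\begin{theorem}\label{spectrum}
Let $C=C_{b,W}$ be any missing digit Cantor set and let $\lambda,\mu\in[1,\infty]$. Then the set
\[
\{\xi\in C\setminus\mathbb{Q}:\ \lambda_{ext}(\xi)=\lambda,\ \lambda_{int}(\xi)=\mu\}
\]
is uncountable, and its Hausdorff dimension is at least
\begin{equation}\label{eq:dim}
\frac{\Delta}{1+\max\{\lambda,\mu\}}.
\end{equation}
\end{theorem}

Together with Theorem~\ref{dirichlet} this gives the following.

\begin{corollary}
On every missing digit Cantor set, and in particular on the middle third set, the set of values of $\lambda_{ext}$ is exactly $[1,\infty]$.
\end{corollary}

The case $\lambda=\infty$, $\mu=1$ is opposite to the situation in~\cite{rs}, where Liouville numbers with almost all convergents inside $C$ are constructed. By the upper bound of Pollington and Velani~\cite{pv}, the dimension in Theorem~\ref{spectrum} is at most twice \eqref{eq:dim}. If the conjecture \eqref{eq:bd} is true, then for the middle third set \eqref{eq:dim} is the exact value as soon as $\max\{\lambda,\mu\}\geq1/(1-\Delta)$. We do not prove this equality. The term $\Delta/(1+\lambda)$ in \eqref{eq:bd} is commonly regarded as the intrinsic contribution, see for instance~\cite{dav}. Taking $\mu=1$, we see that the rationals outside $C$ produce it on their own as well.

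\section{Related topics}\label{related}

\subsection{Periods of rationals in Cantor sets}

The base $b$ period of $p/q\in C_{b,W}$ is $\ll q^{\Delta}$ by~\cite{js}. It is even $\ll_\epsilon q^\epsilon$ as a consequence of Bourgain's exponential sum estimates, see \cite{dav,rstw}. In~\cite{js} the order $\log q$ is expected, compare also \cite[Section~5]{fs}. Rahm, Solomon, Trauthwein and Weiss~\cite{rstw} point out that such a bound would imply the counting conjecture of~\cite{bfr}. For the middle third set they found that the period stays below $3\log_3q$ when $3\leq q<3^{10}$. However, not even a power of $\log q$ is an upper bound.

\begin{theorem}\label{period}
For every $C_{b,W}$ there is $c>0$ such that infinitely many $p/q\in C_{b,W}$ have a purely periodic base $b$ expansion whose least period exceeds $\exp(c\Lambda(q))$.
\end{theorem}

\subsection{Base expansions}

The construction behind Theorem~\ref{double} says something about ordinary long division.

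\begin{corollary}\label{digit}
Let $b\geq4$ and $1\leq a\leq b-2$. There are $c>0$ and infinitely many $p/q\in(0,1)$ whose base $b$ expansion contains the digit $a$, but not within the first $\exp(c\Lambda(q))$ places.
\end{corollary}

So long division can be very slow to reveal a digit. Unless $\mathrm{P}=\mathrm{NP}$, no other method decides its presence in polynomial time.

\begin{theorem}\label{np}
Fix $b$ and a digit set $W$ that admits carries. Given the binary representations of $p$ and $q$, it is NP-complete to decide whether $p/q\notin C_{b,W}$. Likewise, for fixed $b\geq4$ and $1\leq a\leq b-2$, it is NP-complete to decide whether $a$ occurs in the base $b$ expansion of $p/q\in(0,1)$.
\end{theorem}

In contrast, a positive answer to Problem~\ref{p1} would give a polynomial time test for the middle third set. The Sierpi\'nski gasket and carpet are treated in Remark~\ref{sier}.

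\section{Proofs}

\subsection{Preliminaries}

We write $p_1<p_2<\cdots$ for the primes and use that $p_k\ll k\log k$ for $k\geq2$, and $p_1\cdots p_k\geq k!$.

\begin{lemma}\label{height}
Let $\theta=u/v\in(0,1)$ be rational. Suppose that $(a_j)_{j\geq1}$ is a sum of purely periodic integer sequences with periods $d_1,\ldots,d_s$. Then $\sum_{j\geq1}a_j\theta^j$ is rational, with denominator at most $v^{d_1+\cdots+d_s}$.
\end{lemma}

\begin{proof}
A sequence $(a'_j)$ of period $d$ contributes $(v^d-u^d)^{-1}\sum_{j=1}^{d}a'_ju^jv^{d-j}$.
\end{proof}

\begin{lemma}\label{unique}
Let $x=\sum_{j\geq1}u_jb^{-j}$, where $(u_j)$ is a purely periodic sequence in $\{0,\ldots,b-1\}$. Suppose that $u_1,\ldots,u_L\in W$ for some $L\geq1$, and that some $u_j\notin W$. Then $x\in(0,1)\setminus C_{b,W}$ and $d(C_{b,W},x)\leq b^{-L}$.
\end{lemma}

\begin{proof}
The sequence is not constant, so $0<x<1$. If two distinct digit sequences have the same value, then both are eventually constant. Hence $x$ has only one expansion, and $x\notin C_{b,W}$. Finally, $C_{b,W}$ has an element that starts with the digits $u_1,\ldots,u_L$.
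\end{proof}

Let $C$ be a rational Cantor set. By a theorem of Schief~\cite{schief}, the set $O$ in the open set condition can be chosen so that $O\cap C\neq\emptyset$. We fix such a set. For $C_{b,W}$ we use the maps $y\mapsto(y+u)/b$ with $u\in W$, and $O=(0,1)$. For a finite word $\omega$ let $f_\omega$ be the corresponding composition of the $f_j$. Then
\begin{equation}\label{eq:outside}
y\in O\setminus C\quad\Longrightarrow\quad f_\omega(y)\in O\setminus C.
\end{equation}
Indeed, $f_\omega(y)\notin f_\omega(C)$ by injectivity. If $\omega'\neq\omega$ has the same length, then the open set $f_\omega(O)$ is disjoint from the closure of $f_{\omega'}(O)$. This closure contains $f_{\omega'}(C)$, because $C\subseteq\overline{O}$.

\begin{lemma}\label{baire}
Suppose there are rationals $x_n\in O\setminus C$ and real numbers $H_n\to\infty$ with
\[
\den(x_n)\leq H_n,\qquad d(C,x_n)<\psi(H_n^2).
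\]
Then $E_C(\psi)$ is residual.
\end{lemma}

\begin{proof}
For large integers $Q$, let $U_Q$ be the union of the open intervals with centre $r$ and radius $\psi(\den(r))$, over all $r\in\mathbb{Q}\setminus C$ with $\den(r)\geq Q$. Fix a word $\omega$ and put $r_n=f_\omega(x_n)$. By \eqref{eq:outside} we have $0<d(C,r_n)\to0$, which forces $\den(r_n)\to\infty$. Moreover $\den(r_n)\ll_\omega H_n$. Thus for large $n$
\[
d(f_\omega(C),r_n)\leq d(C,x_n)<\psi(H_n^2)\leq\psi(\den(r_n)).
\]
So $U_Q$ meets every $f_\omega(C)$, and $U_Q\cap C$ is open and dense in $C$. The intersection of these sets is contained in $E_C(\psi)$, and Baire's theorem applies.
\end{proof}

\subsection{Proofs from Section~\ref{close}}

We first carry Example~\ref{ex} over to the general setting.

\begin{proposition}\label{two}
For every rational Cantor set $C$ there is $c_0>0$ with the following property. For each $L\geq1$ there is a rational $x\in O\setminus C$ with $\den(x)\leq\exp(c_0\sqrt L)$ and $d(C,x)\leq e^{-L}$.
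\end{proposition}

\begin{proof}
Since $0<\Delta<1$, the self-similar set $C$ has no isolated point and empty interior. Take $z\in C\cap O$ and $z'>z$ with $[z,z']\subseteq O$ and $z'\notin C$. Let $z_1=\max(C\cap[z,z'])$. As $z_1$ is not isolated, there is $z_0\in C$ with $2z_1-z_0\in(z_1,z')$. Choose $\eta>0$ so that all points within $4\eta$ of $2z_1-z_0$ lie in $(z_1,z')\subseteq O\setminus C$.

For $i=0,1$ choose a non-empty word $\sigma_i$ such that $f_{\sigma_i}(C)$ lies within $\eta$ of $z_i$. The maps
\[
g_0=f_{\sigma_0\sigma_1\sigma_0\sigma_1},\qquad g_1=f_{\sigma_1\sigma_0\sigma_1\sigma_0}
\]
have the same ratio $\theta\in(0,1)\cap\mathbb{Q}$. Let $\gamma\in C\cap\mathbb{Q}$ be the fixed point of $g_0$, and let $\tau=g_1(\gamma)-\gamma$. Then
\[
g_i(\gamma+y)=\gamma+i\tau+\theta y,\qquad |\gamma+i\tau-z_i|\leq\eta\qquad(i=0,1).
\]
In particular $\gamma+2\tau$ is within $3\eta$ of $2z_1-z_0$.

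For $n\geq2$ let $a_j\in\{0,1,2\}$ count how many of the numbers $n$, $n+1$ divide $j$. Put $M=n(n+1)$ and
\[
x=\gamma+\tau\sum_{j\geq1}a_j\theta^{j-1},\qquad y=\gamma+\tau\sum_{j\geq M}a_j\theta^{j-M}.
\]
We have $a_j\leq1$ for $j<M$, so $x=g_{a_1}\circ\cdots\circ g_{a_{M-1}}(y)$. Also $a_M=2$ and $a_j=0$ for $M<j<M+n$, so $y=\gamma+2\tau+O(\theta^n)$. For large $n$ this gives $y\in O\setminus C$, and then $x\in O\setminus C$ by \eqref{eq:outside}. Furthermore
\[
d(C,x)\leq\theta^{M-1}|y-\gamma|\ll\theta^{n^2},
\]
and $\log\den(x)\ll n$ by Lemma~\ref{height}. It remains to take $n=\lceil c_1\sqrt L\,\rceil$ with a large constant $c_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{liouville}]
Proposition~\ref{two} and Lemma~\ref{baire} give the general claim with any $c<1/(4c_0^2)$. The elements of $E_C(\psi)$ are irrational, since a fixed rational has distance $\gg1/q$ from any other fraction $p/q$.

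Now let $C$ be the middle third set. For $n\geq1$ put $n_i=720in+1$, $1\leq i\leq7$. These numbers are pairwise coprime: for $i<l$, a common divisor of $n_i$ and $n_l$ divides $ln_i-in_l=l-i$, hence $720$, hence $1$. Let $\epsilon_i(j)=1$ if $n_i\mid j$ and $\epsilon_i(j)=0$ otherwise. With $s_j=\sum_i\epsilon_i(j)$, define
\[
a_j=2(s_j-3)^2=18-10\sum_{i}\epsilon_i(j)+4\sum_{i<l}\epsilon_i(j)\epsilon_l(j),\qquad x_n=\sum_{j\geq1}a_j81^{-j}.
\]
The sequence $(a_j)$ is a sum of $29$ sequences of period $O(n^2)$. By Lemma~\ref{height} we have $\den(x_n)\leq H_n:=\exp(c_2n^2)$ for some constant $c_2$.

If $0\leq s_j\leq6$, then $a_j$ is one of
\[
0=(0000)_3,\qquad 2=(0002)_3,\qquad 8=(0022)_3,\qquad 18=(0200)_3.
\]
If $s_j=7$, then $a_j=32=(1012)_3$. This first happens at $j=n_1\cdots n_7>n^7$. Lemma~\ref{unique} yields $x_n\in(0,1)\setminus C$ and $d(C,x_n)\leq81^{-n^7}$. Since $(\log H_n^2)^{7/2}\ll n^7$, Lemma~\ref{baire} completes the proof.
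\end{proof}

When $W$ admits carries, a single addition can test arbitrarily many conditions at once. In this case fix digits $\alpha,\beta\leq b-2$ with
\[
\alpha,\ \alpha+1,\ \beta\in W,\qquad \beta+1\notin W.
\]
The digit $\beta$ exists because $0\in W$ and some digit is missing.

\begin{lemma}\label{carry}
For $\epsilon\in\{0,1\}^k$ write the integer
\begin{equation}\label{eq:G}
G(\epsilon)=1+\beta b^k+\sum_{i=1}^{k}\big(\alpha+(b-1-\alpha)\epsilon_i\big)b^{i-1}
\end{equation}
with $k+1$ digits in base $b$. If $\epsilon\neq(1,\ldots,1)$, all digits lie in $W$. If $\epsilon=(1,\ldots,1)$, the digits are $\beta+1,0,\ldots,0$.
\end{lemma}

\begin{proof}
The leading digit of $G(\epsilon)-1$ is $\beta$. For $i\leq k$, its $i$-th digit from the right is $b-1$ if $\epsilon_i=1$ and $\alpha$ if $\epsilon_i=0$. Adding $1$ turns the final run of digits $b-1$ into zeros and raises the preceding digit by one. That digit is $\alpha$, unless all $\epsilon_i=1$, in which case it is the leading digit.
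\end{proof}

The point is that $G$ is an affine function of $\epsilon$. Let $(\epsilon_i(j))_{j\geq1}$, for $1\leq i\leq k$, be sequences of zeros and ones with periods $d_i$, and put
\begin{equation}\label{eq:x}
x=\sum_{j\geq1}G(\epsilon(j))\,b^{-(k+1)j}.
\end{equation}
The expansion of $x$ is the concatenation of the blocks from Lemma~\ref{carry}, and it is purely periodic. By Lemma~\ref{height},
\begin{equation}\label{eq:denx}
\den(x)\leq b^{(k+1)(1+d_1+\cdots+d_k)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{double}]
Let $k$ be large, and let $\epsilon_i(j)=1$ precisely when $p_i\mid j$. Call the number \eqref{eq:x} $x_k$. Its first block with a digit outside $W$ has index $M=p_1\cdots p_k$. By Lemma~\ref{unique},
\[
x_k\in(0,1)\setminus C,\qquad d(C,x_k)\leq b^{-(k+1)(M-1)}<e^{-M}.
\]
By \eqref{eq:denx} we have $\den(x_k)\leq H_k:=\exp(c_3k^3\log k)$ for some constant $c_3$. Now
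\begin{equation}\label{eq:Lambda}
\Lambda(H_k^2)\ll(k^3\log k)^{1/3}(\log k)^{2/3}=k\log k\ll\log M.
\end{equation}
So $d(C,x_k)<\psi(H_k^2)$ if $c$ is small, and Lemma~\ref{baire} applies.
\end{proof}

For $W=\{0,\ldots,b-2\}$ a long carry is not available. Instead, a stretch of the expansion of $a/N$ can store a residue $a$ modulo $N$. We combine this with the polynomials of Barrington, Beigel and Rudich~\cite{bbr}, which detect a conjunction of $k$ conditions modulo $N$ and have degree only $O(\sqrt k)$. We include their construction.

\begin{proof}[Proof of Theorem~\ref{quasi}]
Write $N=\ell_1\ell_2$ with primes $\ell_i$. Let $k$ be large, let $t_i$ be the least power of $\ell_i$ above $\sqrt k$, and put $t=\max\{t_1,t_2\}\ll\sqrt k$. For $\epsilon\in\{0,1\}^k$ let $z=k-\sum_i\epsilon_i$. Modulo $\ell_i$, the number $\binom{z-1}{t_i-1}$ is $1$ if $t_i\mid z$ and $0$ otherwise. This is Lucas' theorem if $z\geq1$, and it follows from $\binom{-1}{t_i-1}=(-1)^{t_i-1}$ if $z=0$.

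This binomial coefficient is an integer-valued function of $\epsilon$ of degree less than $t$. Hence it is an integer combination of the monomials $\epsilon_S=\prod_{i\in S}\epsilon_i$ with $|S|<t$. List these sets as $S_1,\ldots,S_R$, where $R\leq(k+1)^t$. Apply the Chinese remainder theorem to the negatives of the coefficients. Since $t_1t_2>k$, we obtain integers $0\leq e_\nu<N$ such that
\begin{equation}\label{eq:bbr}
\sum_{\nu=1}^{R}e_\nu\epsilon_{S_\nu}\equiv-1\pmod N\quad\Longleftrightarrow\quad\epsilon=(1,\ldots,1).
\end{equation}
Extend the list by $S_{R+\nu}=S_\nu$ and $e_{R+\nu}=N-e_\nu$ for $1\leq\nu\leq R$. With Euler's function $\varphi$, let $B=b^{2\varphi(N)}$, so that $B\equiv1\pmod N$. Let $D=\lfloor b(N-1)/N\rfloor$, which is at most $b-3$. Define
\[
y(\epsilon)=\frac1N\sum_{\nu=1}^{2R}e_\nu\epsilon_{S_\nu}B^{-\nu}+\frac{b-1-D}{b}\,B^{-R}.
\]

To find the digits of $y(\epsilon)$, write $\sum_{\nu<l}e_\nu\epsilon_{S_\nu}=Nh_l+a_l$ with $0\leq a_l<N$, for $1\leq l\leq2R+1$. Then $a_1=a_{2R+1}=0$ and $h_{l+1}-h_l\in\{0,1\}$. Partial summation gives
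\[
y(\epsilon)=\sum_{l=1}^{2R}\Big(\frac{a_l(B-1)}{N}+h_{l+1}-h_l\Big)B^{-l}+\frac{b-1-D}{b}\,B^{-R}.
\]
The integer $a_l(B-1)/N=\lfloor Ba_l/N\rfloor$ consists of the first $2\varphi(N)$ digits of $a_l/N$, each of which is at most $D$. Adding $h_{l+1}-h_l$ changes only the last of them, and leaves it at most $b-2$. The final term changes only the first digit of block $R+1$, which becomes
\[
\lfloor ba_{R+1}/N\rfloor+b-1-D.
\]
This is $b-1$ if $a_{R+1}=N-1$, and it is smaller otherwise. Thus $y(\epsilon)$ has a terminating expansion of length $m=4R\varphi(N)$. By \eqref{eq:bbr}, it contains the digit $b-1$ exactly when $\epsilon=(1,\ldots,1)$.

Again let $\epsilon_i(j)=1$ precisely when $p_i\mid j$, and put
\[
x_k=\sum_{j\geq1}y(\epsilon(j))\,b^{-m(j-1)},\qquad M=p_1\cdots p_k.
\]
Lemma~\ref{unique} gives $x_k\in(0,1)\setminus C$ and $d(C,x_k)<e^{-M}$. The sequence $Nb^my(\epsilon(j))$ is a sum of $R+1$ integer sequences with periods at most $p_k^t$. By Lemma~\ref{height} we get $\log\den(x_k)\ll R^2p_k^t$. So $\den(x_k)\leq H_k$, where $H_k$ is defined by $\log\log H_k^2=c_4\sqrt k\log k$ with a suitable constant $c_4$. Finally
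\[
\frac{(\log\log H_k^2)^2}{\log\log\log H_k^2}\ll k\log k\ll\log M,
\]
and we conclude with Lemma~\ref{baire}.
\end{proof}

\subsection{Proof of Theorem~\ref{spectrum}}

We insert the rationals of Proposition~\ref{two} into a random digit sequence. Their denominators are negligible, so they give approximations of any desired order. The main task is to exclude all other good approximations. Where the digits are random, we use the separation of rationals as in~\cite{weiss}. Inside the inserted blocks we need the following lemma.

\begin{lemma}\label{few}
Let $y\in\mathbb{Q}$ and let $1\leq\ell\leq t$ be integers. Among any $b^\ell$ consecutive integers $U$, at most $(t+1)^b$ satisfy
\[
\den\Big(\frac{U+y}{b^t}\Big)\leq b^{t-\ell}\den(y).
\]
\end{lemma}

\begin{proof}
Write $y=p/q$ and $z=(U+y)/b^t$. Since $\den(b^tz)=q$, we have $\den(z)=gq$ for a divisor $g$ of $b^t$, and the condition says that $g\leq b^{t-\ell}$. As $gqz$ is an integer, $b^t/g$ divides $qU+p$. Because $\gcd(p,q)=1$, this implies that $q$ is coprime to $b^t/g$. Hence $g$ determines $U$ modulo $b^t/g\geq b^\ell$. The number of divisors of $b^t$ is at most $(t+1)^b$.
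\end{proof}

\begin{proof}[Proof of Theorem~\ref{spectrum}]
\emph{Step 1: the construction.} For $k\geq1$ put
\[
v_k=\begin{cases}1+\min\{\lambda,k\},&k\text{ odd},\\ 1+\min\{\mu,k\},&k\text{ even},\end{cases}
\qquad n_k=2^{2^k},\qquad m_k=\lceil v_kn_k\rceil.
\]
Then $2n_k\leq m_k\leq(k+1)n_k<n_{k+1}$ and $m_k=o(n_{k+1})$. Choose $\rho_k\in\mathbb{Q}$ and $\zeta_k\in C$ with
\begin{equation}\label{eq:rho}
|\zeta_k-\rho_k|\leq b^{n_k-m_k},\qquad \log\den(\rho_k)\ll\sqrt{kn_k}=o(n_k),
\end{equation}
such that $\rho_k\in(0,1)\setminus C$ for odd $k$ and $\rho_k\in C$ for even $k$. For odd $k$ this is possible by Proposition~\ref{two}. For even $k$ take $\rho_k=\zeta_k=u/(b-1)$ with some $u\in W$.

Let $\xi=\sum_{j\geq1}u_jb^{-j}$ be the following random element of $C$. At the positions $j\in(n_k,m_k]$ we place the first $m_k-n_k$ digits of an expansion of $\zeta_k$ with digits in $W$. All other positions are called \emph{free}. There the digits are independent and uniformly distributed in $W$. The law of $\xi$ has no atoms, so $\xi$ is almost surely irrational. Write $w=|W|$ and
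\[
A_j=\sum_{i\leq j}u_ib^{j-i},\qquad \xi_j=b^j\xi-A_j\in[0,1],\qquad r_k=\frac{A_{n_k}+\rho_k}{b^{n_k}}.
\]
Note that $\xi_j$ depends only on the digits after position $j$. We have $r_k\in C$ for even $k$, and $r_k\notin C$ for odd $k$ by \eqref{eq:outside}. From \eqref{eq:rho} we get
\begin{equation}\label{eq:near}
|\xi_{n_k}-\rho_k|\leq2b^{n_k-m_k},\qquad |\xi-r_k|\leq2b^{-m_k}.
\end{equation}

Suppose that a real number $y$ is determined by $u_1,\ldots,u_i$, and that $(i,t]$ contains $F$ free positions. Then
\begin{equation}\label{eq:prob}
\mathbb{P}\big(|\xi-y|\leq b^{-t}\big)\leq4w^{-F}.
\end{equation}
Indeed, once $u_1,\ldots,u_i$ are given, the event leaves at most four values for the integer $A_t=b^t\xi-\xi_t$, and each of them determines $u_{i+1},\ldots,u_t$.

In Steps 2 and 3 we fix $\delta\in(0,1)$ and put $\ell_k=\lfloor\delta n_k/20\rfloor$. For every fixed $a$ we have
\begin{equation}\label{eq:sum}
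\sum_k n_k^{a}\,w^{-\ell_k}<\infty.
\end{equation}

\emph{Step 2: the order of approximation by $r_k$.} Let $k$ be large. The positions in $(n_k-\ell_k,n_k]$ and in $(m_k,m_k+\ell_k]$ are free. Condition on the first $n_k-\ell_k$ digits and apply Lemma~\ref{few} with $y=\rho_k$ and $t=n_k$. This gives
\[
\mathbb{P}\big(\den(r_k)\leq b^{n_k-\ell_k}\big)\leq(n_k+1)^bw^{-\ell_k}.
\]
By \eqref{eq:prob} we also have $\mathbb{P}(|\xi-r_k|\leq b^{-m_k-\ell_k})\leq4w^{-\ell_k}$. In the other direction, we have \eqref{eq:near} and $\den(r_k)\leq b^{n_k}\den(\rho_k)$. Apply the Borel--Cantelli lemma and let $\delta\to0$ along a sequence. Almost surely
\begin{equation}\label{eq:order}
\den(r_k)=b^{(1+o(1))n_k},\qquad |\xi-r_k|=\den(r_k)^{-(1+o(1))v_k}.
\end{equation}

\emph{Step 3: there are no other good approximations.} We claim that almost surely only finitely many rationals $y\notin\{r_1,r_2,\ldots\}$ satisfy
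\begin{equation}\label{eq:good}
|\xi-y|\leq\den(y)^{-2-3\delta}.
\end{equation}
For a positive integer $h$ put $s=\lfloor\delta h\rfloor$ and $m=2h+s$. Let $\mathcal{E}_h$ be the event that some rational $y\notin\{r_1,r_2,\ldots\}$ satisfies
\[
\den(y)\leq b^h,\qquad |\xi-y|\leq b^{-2h-2s}.
\]
For large $h$, such a solution of \eqref{eq:good} with $b^{h-1}<\den(y)\leq b^h$ implies $\mathcal{E}_h$. So it suffices to prove that $\sum_h\mathbb{P}(\mathcal{E}_h)$ converges. Let $h$ be large.

\emph{Case 1: the position $m$ is free.} Since $n_{k+1}/m_k\to\infty$, one of the ranges $(2h,m]$ and $(m,m+s]$ consists of free positions. Hence $(2h+2,2h+2s]$ contains at least $s-2$ free positions. The first $2h+2$ digits of $\xi$ confine $y$ to an interval of length less than $b^{-2h}$. Such an interval contains at most one rational with denominator at most $b^h$. By \eqref{eq:prob} we get $\mathbb{P}(\mathcal{E}_h)\leq4w^{2-s}$, which is summable over $h$.

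\emph{Case 2: $n_k<m\leq m_k$ for some $k$.} Write $n=n_k$ and $\ell=\ell_k$. As $h$ is large, so is $k$. From $h>n/3$ we obtain $s\geq6\ell$, and we also have $\ell>m_{k-1}$. Suppose that $y$ is as in $\mathcal{E}_h$, and put
\[
y_j=b^jy-A_j,\qquad q_j=\den(y_j).
\]
Then $q_0\leq b^h$, the sequence $(q_j)$ is non-increasing, and
\begin{equation}\label{eq:shift}
|\xi_j-y_j|\leq b^{j-m}.
\end{equation}
Call $j\in\{0,2\ell,4\ell,\ldots\}$ \emph{slow} if $j+2\ell\leq n$ and $q_j\leq b^{\ell}q_{j+2\ell}$.

Assume first that no index is slow. Then each step of length $2\ell$ divides the denominator by more than $b^\ell$, so $q_n\leq b^{h-n/2+\ell}$. Consequently
\[
q_n\leq q_n^2\leq b^{2h-n+2\ell}\leq b^{m-n-4\ell}.
\]
By \eqref{eq:near} and \eqref{eq:shift} we have $|y_n-\rho_k|\leq3b^{n-m}$. The non-negative integer $q_n\den(\rho_k)|y_n-\rho_k|$ is therefore at most $3b^{-4\ell}\den(\rho_k)$, which is less than $1$ by \eqref{eq:rho}. Hence $y_n=\rho_k$. This means $y=r_k$, which was excluded.

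So there is a slow index. Let $j$ be the least one and put $j'=j+2\ell$. Then $q_{j'}\leq q_j\leq b^{h-j/2}$. Thus $y'=y_{j'}$ satisfies
\begin{equation}\label{eq:tail}
\den(y')\leq b^{h-j/2},\qquad |\xi_{j'}-y'|\leq b^{j'-m}\leq b^{j-2h-4\ell}.
\end{equation}
Let $U$ be the integer with the digits $u_{j+1},\ldots,u_{j'}$. Then $y_j=(U+y')/b^{2\ell}$, and slowness reads
\begin{equation}\label{eq:slow}
\den\Big(\frac{U+y'}{b^{2\ell}}\Big)\leq b^{\ell}\den(y').
\end{equation}

For fixed $j$ we now bound the probability that some rational $y'$ satisfies \eqref{eq:tail} and \eqref{eq:slow}. Condition on all digits except those at the positions in $(j+\ell,j']$. These positions are free, since $m_{k-1}<\ell$ and $j'\leq n$. The number $\xi_{j'}$ is now fixed. Distinct rationals with denominators at most $b^{h-j/2}$ differ by at least $b^{j-2h}$, so \eqref{eq:tail} has at most one solution $y'$. The integer $U$ is uniformly distributed over $w^\ell$ values that lie among $b^\ell$ consecutive integers. By Lemma~\ref{few}, \eqref{eq:slow} has probability at most $(2\ell+1)^bw^{-\ell}$.

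There are at most $n$ choices of $j$, and at most $m_k\leq n^2$ values of $h$ belong to a given $k$. By \eqref{eq:sum}, the probabilities in Case 2 have a finite sum as well. This proves the claim.

\emph{Step 4: conclusion.} Let $\delta\to0$ along a sequence in Step 3. Almost surely, the rationals different from all $r_k$ contribute at most $1$ to either exponent. By \eqref{eq:order}, the $r_k$ with odd $k$ contribute exactly $\lambda$ to $\lambda_{ext}(\xi)$, and those with even $k$ contribute exactly $\mu$ to $\lambda_{int}(\xi)$. Since $\lambda,\mu\geq1$, we have $\lambda_{ext}(\xi)=\lambda$ and $\lambda_{int}(\xi)=\mu$ almost surely. As the law of $\xi$ has no atoms, the set in the theorem is uncountable.

For $n_k<t\leq n_{k+1}$, the number of free positions up to $t$ is at least
\[
n_k-m_{k-1}+\max\{0,t-m_k\}\ \geq\ \frac{n_k-m_{k-1}}{m_k}\,t\ =\ (1+o(1))\frac{t}{v_k}.
\]
Let $\sigma>0$ be smaller than \eqref{eq:dim}. By \eqref{eq:prob} with $i=0$, the probability that $\xi$ lies in a given interval of length $b^{-t}$ is $\ll_\sigma b^{-\sigma t}$. The mass distribution principle \cite[Chapter~4]{falconer} shows that every set of full probability has dimension at least $\sigma$.
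\end{proof}

\subsection{Proofs from Section~\ref{related}}

\begin{proof}[Proof of Theorem~\ref{period}]
Fix distinct $u,u'\in W$. Let $x_k\in C_{b,W}$ have an expansion made of blocks of length $k$, where the $i$-th digit of the $j$-th block is $u'$ if $p_i\mid j$ and $u$ otherwise. By Lemma~\ref{height} with $\theta=b^{-k}$ we have $\log\den(x_k)\ll k^3\log k$. If $P$ is a period of the digit sequence, then so is $kP$, and therefore $P$ is a period of the sequence of blocks. Hence every $p_i$ with $i\leq k$ divides $P$. So $P\geq p_1\cdots p_k$, and the claim follows as in \eqref{eq:Lambda}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{digit}]
The set $W=\{0,\ldots,b-1\}\setminus\{a\}$ admits carries. In the number $x_k$ from the proof of Theorem~\ref{double}, the digit $a$ first occurs at position $(k+1)(M-1)+1>M$. Now use \eqref{eq:Lambda}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{np}]
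We first check that both problems lie in NP. We may assume $0<p<q$. If $q$ divides a power of $b$, then both expansions of $p/q$ are constant after at most $\log_2q$ places and can be inspected directly. Otherwise the expansion is unique. Its $j$-th digit is $\lfloor br/q\rfloor$, where $r$ is the remainder of $pb^{j-1}$ modulo $q$. Every digit that occurs does so at some position $j\leq q$. Such a $j$ is a certificate, which can be verified in polynomial time by repeated squaring.

For hardness we reduce from 3-SAT, encoding truth assignments by residues modulo primes as Stockmeyer and Meyer~\cite{sm} do. Take a formula with $k$ clauses in the variables $X_1,\ldots,X_n$. To $j\geq1$ associate the assignment in which $X_l$ is true precisely when $p_l\mid j$. Every assignment arises from some $j$. Let $\epsilon_i(j)=1$ if this assignment satisfies the $i$-th clause, and $\epsilon_i(j)=0$ otherwise. A clause involves at most three variables, so $\epsilon_i$ has a period $d_i\leq p_n^3$.

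By \eqref{eq:G} and the proof of Lemma~\ref{height}, the number $x$ in \eqref{eq:x} is a sum of $k+1$ explicit fractions whose numerators and denominators have $O(kp_n^3)$ digits. So $x$ can be computed in polynomial time. If the formula is unsatisfiable, then by Lemma~\ref{carry} all digits of $x$ lie in $W$. If it is satisfiable, the digit $\beta+1\notin W$ occurs. The expansion is purely periodic, and it is neither $000\ldots$ nor $(b-1)(b-1)\ldots$, because $0<G(\epsilon)\leq(\beta+1)b^k$. Hence $0<x<1$ and the expansion is unique. Therefore $x\notin C_{b,W}$ if and only if the formula is satisfiable. For the second problem take $W=\{0,\ldots,b-1\}\setminus\{a\}$, so that $\beta+1=a$.
\end{proof}

\begin{remark}\label{sier}
The Sierpi\'nski gasket ($b=2$) and carpet ($b=3$) consist of the points of $[0,1]^2$ that have a base $b$ expansion avoiding the digit pair $(1,1)$. Define $x$ by \eqref{eq:G} and \eqref{eq:x} with $\alpha=\beta=0$. The leading digit of the $j$-th block is then $1$ if $\epsilon(j)=(1,\ldots,1)$, and $0$ otherwise. Let $x'=b^k/(b^{k+1}-1)$, all of whose blocks are $10\ldots0$. Both expansions are unique, so $(x,x')$ lies outside the fractal exactly when $\epsilon(j)=(1,\ldots,1)$ for some $j$. The proofs above thus show that non-membership of rational points in these two sets is NP-hard. They also show that infinitely many rational points outside them, with common denominator $q$, are at distance less than $\exp(-\exp(c\Lambda(q)))$.
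\end{remark}

\end{document}
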